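\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\lambda}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{Inverse Backscattering in a Three-Dimensional Waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the following inverse problem of sonar: {\it Determine a compactly supported scatterer lying between two parallel walls, if its echo is recorded only at the point where the sound is emitted.} Global uniqueness is proved for arbitrary bounded sound speeds over a stratified background, for arbitrary bounded potentials, and for smooth sound-hard obstacles between rigid walls. No smallness, convexity, or genericity is assumed. For sound speeds and potentials one band of frequencies and one circular arc of transducer positions suffice. The method is analytic continuation of the echo around the cut-off frequencies of the waveguide. It reduces the nonlinear problem to inversion of the circular mean transform.
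\end{abstract}

\maketitle

\section{Introduction}

In inverse backscattering one looks for a scatterer using only the waves that return to their source. Whether such data determine a compactly supported potential, sound speed, or obstacle in $\R^3$ is a long-standing question. For potentials, uniqueness is known locally and generically \cite{ER,St}, and under an angular control condition \cite{RU1,RU2}. For sound speeds it is known near a constant \cite{SU}. For obstacles, high frequencies give the convex hull \cite{Ma}. Recent work on point-source data for obstacles and cavities can be found in \cite{LL,Li}.

{\bf Setting of the problem and motivation.} We consider this question in the standard geometry of shallow water acoustics \cite{BG}. Let
$$X=\{x=(y,z):\ y\in\R^2,\ 0<z<\pi\}.$$
The bottom $z=0$ is rigid (Neumann condition). The surface $z=\pi$ is either pressure-release (Dirichlet condition) or rigid. We put $\sigma=1/2$ in the first case and $\sigma=0$ in the second. The known background is $p(z)=c_0(z)^{-2}$, where $p$ is measurable and lies between two positive constants. A transducer at $\xi=(\eta,z_0)$ produces the outgoing solution of
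\begin{equation}\label{eq}
(\Delta+\lam^2p(z)+Q(x,\lam))\,u=-\delta_\xi ,\qquad \lam>0.
\end{equation}
The unknown $Q(\cdot,\lam)$ is bounded and supported in a cylinder
$$C=\{|y|\le R,\ \varepsilon\le z\le\pi-\varepsilon\},\qquad\varepsilon>0.$$
Two classes of complex-valued $Q$ are considered.

\smallskip
\noindent (A) {\it Acoustic media}: $\lam\mapsto Q(\cdot,\lam)\in L^\infty(C)$ is holomorphic in a neighborhood of $[0,\infty)$, and $Q(\cdot,0)=0$. A sound speed $c(x)$ corresponds to $Q=\lam^2(c^{-2}-p)$. Absorption and dispersion are allowed.

\noindent (S) {\it Potentials}: $p\equiv1$ and $Q=-V(x)$, $V\in L^\infty(C)$.
\smallskip

The {\it echo} is $b(\lam,\xi)=(u-u_0)(\xi)$, where $u_0$ is the outgoing solution for $Q=0$. The problem is:

{\it Given $b(\lam,\xi)$ for $\lam$ in an interval and $\xi$ on a curve, find $Q$.}

This is the waveguide form of the point source problem of Rakesh and Uhlmann \cite{RU2}. The uniqueness theorems for a layer that we know of, such as \cite{IMN,LU,AGL}, let the source and the receiver move independently. We are not aware of an earlier global result for coincident source and receiver.

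The echo has a logarithmic branch point at each cut-off frequency. Continuation around the $n$th of them adds a known regular solution to the incident field. The echo thus contains infinitely many further experiments, and these become linear in the unknown at low or high frequency. Continuation to non-physical sheets was used for waveguides with cylindrical ends in \cite{IKL}. Linearization of the acoustic problem at zero frequency goes back to Lavrent'ev and Ramm; see \cite{Ra}.

The free-space problem is {\it not} settled here, since the walls are essential for the method. We also make no claim of stability.

{\bf Plan of the paper and main results.} Section 2 collects auxiliary facts. One of them, Lemma \ref{prod}, is proved in the Appendix. In Section 3 the echo is continued analytically. Section 4 deals with acoustic media. By Theorem \ref{one}, the echo at a {\it single point} determines the means of $c^{-2}$ over all horizontal circles centered on the vertical line through this point. Theorem \ref{main} gives global uniqueness in the class (A). The same results for potentials are obtained in Section 5 (Theorem \ref{pot}). Sound-hard obstacles of arbitrary shape are treated in Section 6 (Theorem \ref{obs}).

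\section{Auxiliary statements}

{\bf Notation.} We write $(f,g)=\int_Cfg\,dx$, without conjugation, and $\|\cdot\|$ for the norm of a function or an operator in $L^2(C)$. Symmetry of operators refers to this pairing. The symbols $J_m,Y_m,H_m^{(1)},I_m,K_m$ denote the Bessel functions. The horizontal circular means are
$$(M_\eta f)(\rho,z)=\frac1{2\pi}\int_{S^1}f(\eta+\rho\theta,z)\,d\theta,\qquad \eta\in\R^2.$$
Let $\mu_n=n+\sigma$, $n=0,1,\dots$. A point $\xi=(\eta,z_0)$, $0\le z_0<\pi$, is {\it admissible} if $\cos\mu_nz_0\ne0$ for all $n$. This holds on the bottom and whenever $z_0/\pi$ is irrational.

For $\lam\ge0$, let $a_0(\lam)<a_1(\lam)<\dots$ be the eigenvalues of $-d^2/dz^2-\lam^2p$ with the wall conditions. Let $\phi_n(z,\lam)$ be the real normalized eigenfunctions with $\phi_n(0,\lam)>0$. Since the eigenvalues are simple, $a_n$ and $\phi_n$ are analytic in $\lam$ \cite[Ch. VII]{Ka}. Moreover,
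$$a_n(0)=\mu_n^2,\qquad \phi_n(z,0)={\rm const}\cdot\cos\mu_nz,\qquad a_n'(\lam)=-2\lam\int_0^\pi p\,\phi_n^2\,dz.$$
Hence $a_n$ has exactly one zero $\lam_n$ in $[0,\infty)$, the {\it cut-off frequency}, and $\lam_n\uparrow\infty$. These zeros are simple, except that $\lam_0=0$ is double when $\sigma=0$.

The outgoing Green operator $G(\lam)$ of the background has the kernel
\begin{equation}\label{G}
G(x,x')=\frac1{2\pi}\sum_{n=0}^\infty K_0(\sqrt{a_n}\,|y-y'|)\,\phi_n(z)\phi_n(z').
\end{equation}
For $a<0$ we take $\log a=\log|a|-i\pi$ and $\sqrt a=-i\sqrt{|a|}$. Let $\Pi_n(\lam)$ be the operator with the kernel
$$\Pi_n(x,x')=I_0(\sqrt{a_n}\,|y-y'|)\,\phi_n(z)\phi_n(z').$$
For fixed $\xi$, put $g=G(\cdot,\xi)|_C$ and $\psi_n=\Pi_n(\cdot,\xi)|_C$.

\begin{lemma}\label{dec}
Let $\lam_N<\Lambda<\lam_{N+1}$. There is an open rectangle $U\supset[0,\Lambda]$ in which $a_0,\dots,a_N$ are holomorphic, $a_n$ vanishes only at $\lam_n$, and
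\begin{equation}\label{log}
G(\lam)=E(\lam)-\frac1{4\pi}\sum_{n=0}^N\log a_n(\lam)\,\Pi_n(\lam)
\end{equation}
for $\lam\in(0,\Lambda]$ other than the cut-offs. Here $E$ and $\Pi_n$ are holomorphic in $U$, both as compact symmetric operators on $L^2(C)$ and as bounded operators from $L^2(C)$ to the continuous functions on any compact part of $\overline X$. In particular, the same decomposition holds for $g$ in $L^2(C)$.
\end{lemma}

\begin{proof}
The function $K_0(w)+I_0(w)\log w$ is entire in $w^2$. Hence each term of (\ref{G}) with $n\le N$ equals $-(4\pi)^{-1}\log a_n\,\Pi_n$ plus a holomorphic kernel whose only singularity is of the type $\log|y-y'|$. Such kernels have the stated mapping properties.

Let $P(\lam)=\sum_{n\le N}\phi_n\otimes\phi_n$ act in the variable $z$, and fix $s>-a_0(\Lambda)$. The operator $-\Delta-\lam^2p+sP$, defined on the functions in $H^2(X)$ that satisfy the wall conditions, is positive definite for $\lam\in[0,\Lambda]$. It is therefore invertible in a thin rectangle. The sum of the terms with $n>N$ is
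$$(-\Delta-\lam^2p+sP)^{-1}(1-P):\ L^2(X)\to H^2(X).$$
It remains to use the Sobolev and Rellich embeddings.
\end{proof}

\begin{lemma}\label{high}
Let $p\equiv1$, and let $\lam\to\infty$ through the values with $\lam-\sigma-1/2\in\mathbb N$. Then $\|G\|=O(\lam^{-1/2})$ and $\|g\|=O(1)$. If $\mu_n<\lam$ and $k_n=(\lam^2-\mu_n^2)^{1/2}$, then $\|\Pi_n\|=O(k_n^{-1})$ and $\|\psi_n\|=O(k_n^{-1/2})$, uniformly in $n$.
\end{lemma}

\begin{proof}
Here $a_n=\mu_n^2-\lam^2$, so $|a_n|\ge\lam/2$. The operator $G$ is diagonal in the modes $\phi_n$. On a fixed disk, the outgoing and incoming resolvents of the planar Laplacian at the energy $k^2\ge1/2$ have norm $O(k^{-1})$ \cite{Ag}. At the energy $-a<0$ the resolvent has norm at most $1/a$. This gives the bound for $G$. It also gives the bound for $\Pi_n$, because $J_0(k|y-y'|)$ is a constant multiple of the difference of the outgoing and incoming kernels.

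The inequality $|H_0^{(1)}(r)|\le{\rm const}\cdot r^{-1/2}$ yields the bound for $\psi_n$ and shows that $\|g\|^2$ is at most a constant times
$$\sum_{\mu_n<\lam}(\lam^2-\mu_n^2)^{-1/2}+\sum_{\mu_n>\lam}(\mu_n^2-\lam^2)^{-1}=O(1).\qedhere$$
\end{proof}

For fixed $\eta$ we introduce the harmonic functions
\begin{equation}\label{h}
h_n(x)=I_0(\mu_n|y-\eta|)\cos\mu_nz .
\end{equation}
If $\xi$ is admissible, then $\psi_n|_{\lam=0}$ is a nonzero multiple of $h_n$.

\begin{lemma}\label{prod}
If $f\in L^\infty(C)$ and $(f,h_nh_{n'})=0$ for all $n,n'\ge0$, then $M_\eta f=0$ almost everywhere.
\end{lemma}

The proof is postponed to the Appendix.

A {\it Coxeter system} is a finite family of lines in $\R^2$ that pass through one point and cut the plane into equal angles. We call $\Sigma\subset\R^2$ {\it sufficient} if it is not contained in the union of a Coxeter system and a finite set. Every circular arc is sufficient. Agranovsky and Quinto \cite{AQ} proved that a continuous compactly supported function on $\R^2$ is zero if its means vanish on all circles centered on a sufficient set.

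\begin{lemma}\label{aq}
Let $\Sigma$ be sufficient and $f\in L^\infty(C)$. If $M_\eta f=0$ almost everywhere for each $\eta\in\Sigma$, then $f=0$.
\end{lemma}

\begin{proof}
Take $\varphi\in C[0,\pi]$, and convolve $\int f(y,z)\varphi(z)\,dz$ with a radial mollifier. The result is smooth, compactly supported, and orthogonal to all continuous functions that are radial about a point of $\Sigma$. By \cite{AQ} it is zero.
\end{proof}

\section{Analytic continuation of the echo}

Let $t=(t_0,t_1,\dots)$ be a sequence of integers with finitely many nonzero terms. We set
$$G_t=G-i\sum_nt_n\Pi_n,\qquad g_t=g-i\sum_nt_n\psi_n,$$
\begin{equation}\label{bt}
T_t=Q(1-G_tQ)^{-1},\qquad b_t(\lam)=(g_t,T_tg_t),
\end{equation}
whenever the inverse exists. The outgoing solution of (\ref{eq}) is defined by the Lippmann--Schwinger equation $u=G(\cdot,\xi)+GQu$. Thus $b_0$ is the echo. We say that two echoes coincide on an interval if they are equal at all of its points where both are defined.

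\begin{lemma}\label{cont}
Let $Q$ belong to {\rm (A)} or {\rm (S)}. On each interval between cut-offs the echo is defined outside a discrete set. Its values on any subinterval of $(0,\infty)$ determine $b_t(\lam)$ for every $t$, at every $\lam>0$ where $b_t$ is defined.
\end{lemma}

\begin{proof}
Apply Lemma \ref{dec} with $N$ large, and take $U$ so thin that $Q$ is holomorphic there. By (\ref{log}), $G$ and $g$ extend holomorphically to the universal cover $\widetilde U$ of $U\setminus\{\lam_0,\dots,\lam_N\}$. Since $a_n'(\lam_n)<0$ for $\lam_n>0$, a path that passes above the cut-offs joins the outgoing values on the different intervals.

At some point of this path $\|GQ\|<1$. In the class (A) this happens near $\lam=0$, because $\|G\|=O(|\log\lam|)$ and $\|Q\|=O(\lam)$. In the class (S) it follows from Lemma \ref{high}. By the analytic Fredholm theorem, $(1-GQ)^{-1}$ is meromorphic on the connected surface $\widetilde U$. Hence so is the echo, and it is determined by its values on any interval.

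Two positive turns around $\lam_n>0$ increase $\log a_n$ by $4\pi i$ and leave the other logarithms unchanged. One turn has the same effect when $\lam_n=0$. By (\ref{log}), this replaces $G$ by $G-i\Pi_n$ and $g$ by $g-i\psi_n$. Consequently, every $b_t$ with $t_n=0$ for $n>N$ is a branch of the echo.
\end{proof}

Let $\delta_n$ be the forward difference in the variable $t_n$. Since $g_t$ is affine in $t$, we have
\begin{equation}\label{dd}
\delta_n\delta_{n'}(f,g_t^2)=-2\,(f,\psi_n\psi_{n'}),\qquad f\in L^\infty(C),
\end{equation}
for all $n,n'$, including $n=n'$.

\section{The acoustic case}

\subsection{One transducer}

\begin{lemma}\label{low}
Let $Q_1,Q_2$ belong to {\rm (A)}, and let $Q_1-Q_2=\lam^jf+O(\lam^{j+1})$ as $\lam\to0$. Then the corresponding functions {\rm (\ref{bt})} satisfy
\begin{equation}\label{lim}
\lim_{\lam\to+0}\lam^{-j}\,\delta_n\delta_{n'}\big(b_t^{(1)}-b_t^{(2)}\big)=-2\,(f,\psi_n\psi_{n'})\big|_{\lam=0}.
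\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. By Lemma \ref{dec}, $\|G_t\|+\|g_t\|=O(|\log\lam|)$. So $1-G_tQ_k$ is invertible for small $\lam$, and
$$u_k=(1-G_tQ_k)^{-1}g_t=g_t+O(\lam|\log\lam|^2),\qquad k=1,2.$$
We have
$$T_t^{(1)}-T_t^{(2)}=(1-Q_2G_t)^{-1}(Q_1-Q_2)(1-G_tQ_1)^{-1}.$$
Since $G_t$ is symmetric, it follows that
$$b_t^{(1)}-b_t^{(2)}=((Q_1-Q_2)u_1,u_2)=\lam^j\big[(f,g_t^2)+O(\lam|\log\lam|^3)\big].$$
Now apply (\ref{dd}) and the continuity of $\psi_n$ at $\lam=0$.
\end{proof}

Suppose that the two echoes at an admissible point coincide on an interval. By Lemma \ref{cont}, the left-hand side of (\ref{lim}) is zero. Hence $(f,h_nh_{n'})=0$ for all $n,n'$, and Lemma \ref{prod} gives
\begin{equation}\label{Mf}
M_\eta f=0.
\end{equation}
For two sound speeds we have $j=2$ and $f=c_1^{-2}-c_2^{-2}$. This proves the following statement.

\begin{theorem}\label{one}
Let $Q=\lam^2q$, where $q=c^{-2}-p\in L^\infty(C)$, and let $\xi=(\eta,z_0)$ be admissible. The echo $b(\lam,\xi)$, known on any interval of frequencies, determines $(M_\eta q)(\rho,z)$ for almost all $\rho$ and $z$.
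\end{theorem}

\subsection{A curve of transducers}

\begin{theorem}\label{main}
Let $\Gamma$ be a set of admissible points whose projection onto $\R^2$ is sufficient, for instance a circular arc on the bottom. Let $Q_1,Q_2$ belong to {\rm (A)}. If for each $\xi\in\Gamma$ their echoes coincide on an interval of frequencies, then $Q_1(x,\lam)=Q_2(x,\lam)$ for all $\lam\ge0$ and almost all $x$. In particular, the echo determines the sound speed.
\end{theorem}

\begin{proof}
Otherwise, $Q_1-Q_2$ has a first nonzero Taylor coefficient $f$ at $\lam=0$. By (\ref{Mf}), $M_\eta f=0$ for all $\eta$ in the projection of $\Gamma$. This contradicts Lemma \ref{aq}.
\end{proof}

If $q$ is smooth and the transducer goes around a circle $|\eta|=R$ enclosing its support, the last step is explicit. The inversion formula of Finch, Haltmeier, and Rakesh \cite{FHR}, in the form given in \cite[Section 3.2]{AER}, yields
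$$q(y,z)=\frac1{2\pi R}\,\Delta_y\int_{|\eta|=R}\int_0^{2R}(M_\eta q)(\rho,z)\,\log\big|\rho^2-|y-\eta|^2\big|\,\rho\,d\rho\,d\eta .$$

\begin{remark}
Neither condition on $\Gamma$ can simply be omitted. If $\Gamma$ lies in a vertical plane, a medium and its mirror image in this plane have the same echo. The same is true for the plane $z=\pi/2$ when $\sigma=0$ and $p\equiv1$.
\end{remark}

\section{The Schr\"odinger case}

A potential does not become small at zero frequency, so we go to high frequencies on the other sheets. In this section $p\equiv1$ and $\phi_n=(2/\pi)^{1/2}\cos\mu_nz$ for $n\ge1$.

Fix an admissible point $\xi$, an integer $j\ge1$, and a number $s>0$. Let $n\to\infty$ along a sequence for which $nz_0\to0$ modulo $2\pi$. Then
$$d_n=\phi_n(z_0)\phi_{n+j}(z_0)\to\frac2\pi\cos\mu_0z_0\,\cos\mu_jz_0\ne0.$$
Choose $\lam$ as in Lemma \ref{high} with $|\lam-\mu_n\sqrt{1+s^{-2}}|\le1$. Then $k_n$ and $k_{n+j}$ are comparable to $\lam$, and
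$$k_n-k_{n+j}=\frac{j(2\mu_n+j)}{k_n+k_{n+j}}\to js .$$

\begin{lemma}\label{born}
Along this sequence,
\begin{equation}\label{cos}
\frac{k_n}{d_n}\,\delta_n\delta_{n+j}\,b_t\big|_{t=0}\ \to\ \frac4\pi\int_0^\pi\!\!\int_0^\infty(M_\eta V)(\rho,z)\cos(js\rho)\cos jz\,d\rho\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Only the sequences $t$ with $t_n,t_{n+j}\in\{0,1\}$ and all other terms zero are involved. Put $F=G_t-G$ and $\psi=g_t-g$. By Lemma \ref{high},
$$\|F\|=O(\lam^{-1}),\qquad\|\psi\|=O(\lam^{-1/2}),\qquad T_0=-V+O(\lam^{-1/2}),$$
and therefore $T_t=T_0+T_0FT_0+O(\lam^{-2})$. Since $\|g\|=O(1)$,
$$b_t=(g,T_0g)+2(\psi,T_0g)+(g,T_0FT_0g)-(\psi,V\psi)+O(\lam^{-3/2}).$$
The first three terms are affine in $t$ and disappear in the mixed difference. Thus
$$\delta_n\delta_{n+j}\,b_t\big|_{t=0}=2(V,\psi_n\psi_{n+j})+O(\lam^{-3/2}).$$
With $\rho=|y-\eta|$, we have
$$\psi_n\psi_{n+j}=\frac{d_n}{\pi}\big[\cos jz+\cos(\mu_n+\mu_{n+j})z\big]\,J_0(k_n\rho)J_0(k_{n+j}\rho).$$
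The function $\pi k_n\rho\,J_0(k_n\rho)J_0(k_{n+j}\rho)$ is uniformly bounded. For each $\rho>0$ it equals
$$\cos(js\rho)+\sin(k_n+k_{n+j})\rho+o(1).$$
We pass to polar coordinates about $\eta$. Dominated convergence and the Riemann--Lebesgue lemma give (\ref{cos}).
\end{proof}

\begin{theorem}\label{pot}
Let $V\in L^\infty(C)$. The echo at an admissible point $(\eta,z_0)$, known on any interval of frequencies, determines $M_\eta V$. If $\Gamma$ is as in Theorem \ref{main}, the echoes at the points of $\Gamma$ determine $V$.
\end{theorem}

\begin{proof}
Let $f$ be the difference of two potentials with the same echo. By Lemmas \ref{cont} and \ref{born}, the cosine transform in $\rho$ of
$$\int_0^\pi(M_\eta f)(\rho,z)\cos jz\,dz$$
vanishes for every $j\ge1$. Hence $M_\eta f$ does not depend on $z$. Since $f=0$ near the walls, $M_\eta f=0$. The second assertion follows from Lemma \ref{aq}.
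\end{proof}

\section{Sound-hard obstacles}

An obstacle is not a small perturbation at any frequency. In this case we use the first cut-off to isolate one solution of the exterior problem. Let both walls be rigid, and let $p\equiv1$. Put
$$Z=\{|y|<R\}\times(0,\pi),\qquad\Gamma=\{|y|=R\}\times[0,\pi].$$
An {\it obstacle} is a nonempty open set $D$ with smooth boundary such that $\overline D\subset Z$ and $X\setminus\overline D$ is connected. Its outer normal is $\nu$. The echo at $\xi\in\Gamma$ is $b(\lam,\xi)=v(\xi)$, where $v$ is the outgoing solution of $(\Delta+\lam^2)v=0$ in $X\setminus\overline D$ with $\partial_\nu v=-\partial_\nu G(\cdot,\xi)$ on $\partial D$. Below, $\lam$ is small and $(\rho,\theta)$ are the polar coordinates of $y$.

\subsection{Standing solutions}
Let $\gamma$ be Euler's constant. We write
$$\frac i4H_m^{(1)}(\lam\rho)=W_m(\rho)+\tau J_m(\lam\rho),\qquad\tau=\frac i4-\frac{\log(\lam R)+\gamma}{2\pi}.$$
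The power series for $Y_m$ shows that $W_m$ is real for $\lam>0$ and that $\lam^mW_m$ is entire in $\lam$. Near $\rho=R$,
\begin{equation}\label{W}
W_0=\frac1{2\pi}\log\frac{2R}\rho+O(\lam^2),\qquad W_m=\frac{(m-1)!}{4\pi}\Big(\frac2{\lam\rho}\Big)^m(1+O(\lam^2)).
\end{equation}
These relations are uniform in $m\ge1$ and may be differentiated in $\rho$.

Let $e_0=\pi^{-1/2}J_0(\lam\rho)$, and let $e_1,e_2,\dots$ run through the functions $(2/\pi)^{1/2}J_m(\lam\rho)\cos m\theta$ and $(2/\pi)^{1/2}J_m(\lam\rho)\sin m\theta$, $m\ge1$. Define $w_j$ in the same way, with $W_m$ in place of $J_m$. A solution of the Helmholtz equation is {\it standing} if, far from the origin, its mean in $z$ is a series in the $w_j$ and its other modes decay. It is outgoing if the same holds with $w_j+\tau e_j$ in place of $w_j$.

The kernel $G^\circ=G-\tau\Pi_0$ is standing and holomorphic near $\lam=0$. By Graf's addition theorem, its mean in $z$ is $\sum w_j(x)e_j(x')$ for $|y|>|y'|$.

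Let $N$ be the operator that maps $v|_\Gamma$ to $-\partial_\rho v|_\Gamma$ for standing solutions in $|y|>R$. It is diagonal in the basis $e^{im\theta}\cos nz$. By (\ref{W}) for $n=0$, and by coercivity of the exterior problem for $n\ge1$, it is holomorphic near $\lam=0$ as a map $H^{1/2}\to H^{-1/2}$. It is positive definite at $\lam=0$. Hence the form
$$B(v,w)=\int_{Z\setminus D}(\nabla v\cdot\nabla w-\lam^2vw)\,dx+\int_\Gamma w\,Nv\,dS$$
is coercive on $H^1(Z\setminus\overline D)$ for small $\lam$. So the exterior Neumann problem has a unique standing solution, which depends holomorphically on $\lam$.

Let $s_j$ be the standing solution with $\partial_\nu s_j=-\partial_\nu e_j$ on $\partial D$, and put $U_j=e_j+s_j$. Green's formula gives
$$s_k(x)=\int_{\partial D}U_k(x')\,\partial_{\nu'}G^\circ(x,x')\,dS(x').$$
Therefore the mean of $s_k$ in $z$ is $\sum_j\K_{jk}w_j$ for $|y|\ge R$, where
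\begin{equation}\label{K}
\K_{jk}=\int_{\partial D}U_k\,\partial_\nu e_j\,dS=\int_D(\nabla e_j\cdot\nabla e_k-\lam^2e_je_k)\,dx+B(s_j,s_k).
\end{equation}
In $C^1(\overline Z)$ we have $e_0=\pi^{-1/2}+O(\lam^2)$, while a function $e_j$ of angular order $m\ge1$ is bounded by $({\rm const}\cdot|\lam|)^m/m!$. Hence $\K$ is a holomorphic family of compact symmetric operators on $\ell^2$ with $\|\K\|=O(\lam^2)$. The vector $U(\xi)=(U_j(\xi))\in\ell^2$ is holomorphic as well.

\begin{lemma}\label{mom}
The echo $b(\lam,\xi)$, known for all small $\lam>0$, determines the functions $\beta_k(\lam)=\langle U(\xi),\K^kU(\xi)\rangle$, $k=0,1,\dots$.
\end{lemma}

\begin{proof}
Let $u^\circ=G^\circ(\cdot,\xi)+v^\circ$, where $v^\circ$ is standing and $\partial_\nu u^\circ=0$ on $\partial D$. By Green's formula, the coefficient of $w_j$ in the mean of $u^\circ$ for $|y|>R$ is
$$e_j(\xi)+\int_{\partial D}u^\circ\,\partial_\nu e_j\,dS=e_j(\xi)+s_j(\xi)=U_j(\xi).$$
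The field $u^\circ+\sum\alpha_jU_j$ is outgoing if and only if $\alpha=\tau(U(\xi)+\K\alpha)$. Every outgoing field with the source $\xi$ has this form, by uniqueness of standing solutions. Since $\|\tau\K\|\to0$, the equation for $\alpha$ has exactly one solution. Using $\Pi_0(\xi,\xi)=1/\pi$, we obtain
$$b(\lam,\xi)=v^\circ(\xi)-\frac\tau\pi+\sum_{k=0}^\infty\tau^{k+1}\beta_k(\lam).$$
Here $v^\circ(\xi)$ and $\beta_k$ are holomorphic in a fixed disk, and $|\beta_k|\le{\rm const}^{k+1}|\lam|^{2k}$. Thus $b$ has an asymptotic expansion in powers of $\lam$ whose coefficients are polynomials in $\tau$. Since $|\tau|\to\infty$ logarithmically, these polynomials are unique. They give all Taylor coefficients of every $\beta_k$.
\end{proof}

\subsection{The uniqueness theorem}
Let $\lam>0$, and let $\epsilon_0=(1,0,0,\dots)$. By (\ref{K}),
$$\K=\K^+-\pi^{-1}|D|\,\lam^2\,\epsilon_0\otimes\epsilon_0+O(\lam^3),$$
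where $\K^+\ge0$ and $\K^+\epsilon_0=0$. Hence the lowest eigenvalue
\begin{equation}\label{kap}
\kappa=-\pi^{-1}|D|\,\lam^2+O(\lam^3)
\end{equation}
of $\K$ is simple and has a real unit eigenvector $\alpha=\epsilon_0+O(\lam)$. The function $u=\sum\alpha_jU_j$ solves the Helmholtz equation outside $D$, with $\partial_\nu u=0$ on $\partial D$. As $\lam\to0$, it tends to $\pi^{-1/2}$ in $H^1(Z\setminus\overline D)$ and uniformly on $\Gamma$. For $|y|\ge R$, its mean in $z$ is $\sum\alpha_j(e_j+\kappa w_j)$, and its other modes decay.

\begin{theorem}\label{obs}
If two sound-hard obstacles $D_1,D_2$ have the same echo for all $\xi\in\Gamma$ and all small $\lam>0$, then $D_1=D_2$.
\end{theorem}

\begin{proof}
The numbers $\beta_k$ are the moments of the compactly supported spectral measure of $\K$ associated with $U(\xi)$. By Lemma \ref{mom}, this measure is the same for both obstacles. The lowest point of its support is $\kappa$ and has mass $u(\xi)^2>0$. Hence $\kappa_1=\kappa_2=\kappa$, and $u_1=u_2$ on $\Gamma$, because both functions are positive there.

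By (\ref{W}) and (\ref{kap}), as $\lam\to0$ the ratio $\kappa W_m(R)/J_m(\lam R)$ tends to $0$ for $m=0$. It tends to $-|D_1|/|Z|>-1$ for $m=1$, and to $-\infty$ uniformly in $m\ge2$. So $J_m(\lam R)+\kappa W_m(R)\ne0$ for all $m$ when $\lam$ is small. The decaying modes are also determined by their values on $\Gamma$. It follows that $u_1=u_2$ for $|y|>R$. By analyticity, the same is true in the unbounded component $\Omega$ of $X\setminus(\overline D_1\cup\overline D_2)$.

We conclude with a variant of Schiffer's argument \cite{CK}. Suppose $D_1\ne D_2$. After renumbering, $\Omega\ne X\setminus\overline D_1$. The latter set is connected, so it contains a point of $\partial\Omega\cap\partial D_2$. Hence the open set $D^*=X\setminus(\overline\Omega\cup\overline D_1)\subset Z$ is not empty, and
$$\partial D^*\subset\partial D_1\cup(\partial D_2\cap\partial\Omega).$$
Thus $D^*$ has finite perimeter, and its normal agrees almost everywhere, up to sign, with that of $\partial D_1$ or $\partial D_2$. The normal derivative of $u_1$ vanishes on $\partial D_1$. It also vanishes on $\partial D_2\cap\partial\Omega$, where $\nabla u_1=\nabla u_2$. The Gauss--Green theorem \cite[Ch. 5]{EG} gives
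$$\lam^2\int_{D^*}u_1\,dx=-\int_{D^*}\Delta u_1\,dx=0.$$
This is impossible for small $\lam$, since $u_1\to\pi^{-1/2}$ in $L^2(D^*)$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{prod}}

After a translation and an enlargement of $C$, we may take $\eta=0$. The functions $h_n$ are then invariant under rotations about the $z$-axis. Replacing $f$ by its average over these rotations, we may assume that $f$ is invariant too. We have to show that $f=0$.

(i) Let $w\in L^2(C)$ be rotation invariant and orthogonal to all $h_n$. We claim that $(w,h)=0$ for every harmonic polynomial $h$.

Solve $-\Delta v=w$ in $X$ with the wall conditions, mode by mode. The $n$th mode of $v$ is the convolution of the $n$th mode of $w$ with $(2\pi)^{-1}K_0(\mu_n|y|)$, or with $-(2\pi)^{-1}\log|y|$ if $\mu_n=0$. For $\rho<|y|$, the mean of $K_0(\mu|y-y'|)$ over the circle $|y'|=\rho$ is $K_0(\mu|y|)I_0(\mu\rho)$, and the mean of $\log|y-y'|$ is $\log|y|$. So for $|y|>R$ the $n$th mode of $v$ is a multiple of $(w,h_n)$, which is zero.

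The function $v$ is harmonic in the connected set $X\setminus C$, and therefore it vanishes there. Hence $v$ has compact support in $X$, and $(w,h)=-\int v\,\Delta h\,dx=0$.

(ii) Let $r=|x|$ and $p_l=r^lP_l(z/r)$, where $P_l$ is the Legendre polynomial. These are rotation invariant harmonic polynomials. We apply (i) first to $w=fh_{n'}$ and then to $w=fp_l$. This gives $(f,p_lp_{l'})=0$ for all $l,l'$.

Fix $d\ge0$ and $0\le l\le d/2$. The product $P_lP_{d-l}$ is orthogonal on $[-1,1]$ to $P_k$ for $k<d-2l$. It is not orthogonal to $P_{d-2l}$, because $P_lP_{d-2l}$ has degree exactly $d-l$. Therefore the $[d/2]+1$ polynomials $p_lp_{d-l}$ are linearly independent. Their number is the dimension of the space of rotation invariant homogeneous polynomials of degree $d$, so they span this space.

Thus $f$ is orthogonal to all polynomials in $|y|^2$ and $z$. By the Weierstrass theorem, $f=0$. \hfill$\square$

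\end{document}
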